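\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[The bpf theorem for 3-folds in characteristic $p\geq 11$]
{The base point free theorem for klt threefolds in characteristic at least eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective klt threefold over a perfect field of characteristic $p\geq 11$, and let $L$ be a nef Cartier divisor with $L-(K_X+\Delta)$ nef and big. We prove that $|mL|$ is base point free for every large integer $m$, whatever the numerical dimension of $L$. The new ingredient is that threefolds of Fano type have torsion-free Picard group in these characteristics.
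\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, the base point free theorem of Kawamata and Shokurov produces sections of \emph{every} large multiple of a nef Cartier divisor $L$. For threefolds in characteristic $p>5$, the Minimal Model Program (MMP) by itself only shows that $L$ is semi-ample. The stronger conclusion is false for $p=2,3$ by examples of Tanaka \cite{Tan20}.

Bernasconi \cite[Theorem 1.1]{Ber21} proved the stronger conclusion for klt threefolds when $p\gg0$ and the numerical dimension $\nu(L)$ is positive. Arvidsson, Bernasconi and Lacini \cite{ABL22} lowered the bound to $p>5$, still assuming $\nu(L)\geq1$. If $\nu(L)=0$ and $p>5$, then the order of $L$ is a power of $p$ by \cite{Tan19}. Very recently Jiang \cite[Theorem 1.3]{Jia26}, using boundedness results which he credits in part to J.~Liu, proved Kawamata--Viehweg vanishing on threefolds of Fano type for $p$ larger than some constant. This gives $L\sim 0$ for such $p$, but the constant comes from boundedness and the theorem assigns it no value.

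We remove the hypothesis on $\nu(L)$ in every characteristic $p\geq 11$.

\begin{thm}[Theorem \ref{t-bpf}]\label{t-intro1}
Let $(X,\Delta)$ be a projective klt threefold log pair over a perfect field of characteristic $p\geq11$. Let $L$ be a nef Cartier divisor such that $nL-(K_X+\Delta)$ is nef and big for some $n>0$. Then there is an integer $m_0$ such that $|mL|$ is base point free for all $m\geq m_0$.
\end{thm}

\begin{remark}
In the range $p>5$, the only case left aside by Theorem \ref{t-intro1} and \cite{ABL22} is $p=7$ with $\nu(L)=0$. Several of our inequalities fail for $p=7$, and we prove nothing about that case.
\end{remark}

Theorem \ref{t-intro1} follows from the next statement. It answers, for $p\geq 11$, the question raised in \cite[Remark 1.2]{Ber21}.

\begin{thm}[Theorem \ref{t-torsion}]\label{t-intro2}
Let $(X,\Delta)$ be a projective klt threefold log pair over a perfect field of characteristic $p\geq 11$, with $-(K_X+\Delta)$ nef and big. Then every numerically trivial Cartier divisor on $X$ is linearly trivial. In particular $\Pic(X)\simeq\Z^{\rho(X)}$.
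\end{thm}

\begin{remark}
For smooth Fano threefolds this is known in all characteristics \cite{SB97,Kaw21}. Those arguments use that $-K_X$ is Cartier. Our proof needs neither a bound on the Cartier index nor boundedness of Fano threefolds.
\end{remark}

\subsection{Sketch of the proof}
Using the MMP, the descent theorem of \cite{Ber21} and a separate argument for conic bundles, we reduce in Section \ref{s-bpf} to the following situation: $X$ is a terminal Fano threefold with $\rho(X)=1$, and $L$ has order $p$. Then $H^1(X,K_X+iL)\neq0$ for $0<i<p$. As in the work of Ekedahl \cite{Eke88}, Koll\'ar \cite[II.6]{Kol96} and Shepherd-Barron \cite{SB97}, such classes give one-forms with ample zero divisor and purely inseparable covers of $X$.

The main estimate is Proposition \ref{p-two}. If $M$ is the divisor of a rational one-form on $X$ and $G_1\neq G_2$ are prime divisors, then
\[ K_X+G_1+G_2-\tfrac{p-6}{p}\,M \quad\text{is nef.} \]
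We prove it by restricting the form to a surface, and then to a curve, in the boundary of a log minimal model. Residues and restrictions of forms are used in a related way in \cite{Gra21,Kaw22}. Here we also keep track of the orbifold structure given by the different (Section \ref{s-forms}). The constant $6$ comes from $\PP^1$ with orbifold points of orders $(2,3,p)$, and is analogous to the threshold $1/5$ for adjoint foliated surfaces in \cite{SS23}.

In Section \ref{s-fano} we compare the $p-1$ cohomology classes on a purely inseparable cover. The estimate forces them to come from a single rational section of $K_X$, whose polar divisor is a surface with Du Val singularities and trivial canonical class. Kodaira vanishing would fail on this surface, and we show that this is impossible for $p\geq11$.

\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item Except in Subsection \ref{ss-general}, we work over an algebraically closed field $k$ of characteristic $p\geq 11$. We set
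\[ \lambda:=\frac{p}{p-6}\leq\frac{11}{5}. \]
\item We follow \cite{Kol13} for singularities of pairs. Boundaries have rational coefficients. A projective variety $X$ is \emph{of Fano type} if $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample (equivalently, nef and big) for some $\Delta$. A \emph{contraction} is a projective morphism with $f_*\MO=\MO$.
\item For a Weil divisor $D$ we write $H^i(X,D)$ for $H^i(X,\MO_X(D))$. The Frobenius morphism is $F$.
\item A boundary $B$ is \emph{standard} if its coefficients are of the form $1-1/n$ with $n\in\Z_{>0}\cup\{\infty\}$. We obtain $B^+$ from $B$ by raising to $1$ each coefficient for which $p\mid n$.
\item A reduced divisor \emph{supports a big divisor} if it contains the support of an effective big divisor.
\item If $\theta\neq0$ is a rational $r$-form on a normal variety, then $\ord_E\theta$ is its order, as a section of $\Omega^r$, at the generic point of a prime divisor $E$. We set $\dv\theta=\sum(\ord_E\theta)E$.
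\end{enumerate}

\subsection{Threefolds in characteristic $p>5$}
Every $\Q$-factorial dlt threefold pair which is projective over a variety has a terminating MMP \cite[Theorem 1.1]{HNT20}. The components of its reduced boundary are normal \cite[Theorem 2.11]{GNT19}, and adjunction makes them dlt pairs.

Let $Z$ be a normal $\Q$-factorial variety of dimension at most three and $\Gamma$ a reduced divisor on it. The MMP provides a \emph{dlt modification} $f\colon(W,\Delta)\to(Z,\Gamma)$. This means that $(W,\Delta)$ is $\Q$-factorial and dlt, that $\Delta$ is the sum of $f_*^{-1}\Gamma$ and all the exceptional divisors, and that $K_W+\Delta\leq f^*(K_Z+\Gamma)$. We also use the following results.

\begin{thm}\label{t-known}
\begin{enumerate}
\item \cite[Theorem 1.1]{ABL22} Let $S$ be a surface of Fano type, $(S,\delta)$ a klt pair and $D$ a Weil divisor with $D-(K_S+\delta)$ ample. Then $H^1(S,D)=0$.
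\item \cite{ABL22,BK23} On a $\Q$-factorial klt threefold, $\MO(D)$ is Cohen--Macaulay for every Weil divisor $D$.
\item \cite[Theorem 1.3 and Corollary 4.4]{Ber21}, combined with \textup{(1)}. Let $f\colon X\to Z$ be a contraction from a normal threefold. Assume either that $\dim Z\geq1$ and $-(K_X+\Delta)$ is $f$-nef and $f$-big for a klt pair $(X,\Delta)$, or that $f$ is birational and $Z$ is klt. Then every $f$-numerically trivial line bundle is pulled back from $Z$.
\item \cite[Theorem 1.7]{Tan19} On a threefold of Fano type, the order of a numerically trivial line bundle is a power of $p$.
\end{enumerate}
\end{thm}

\subsection{Purely inseparable covers}\label{ss-covers}
Let $X$ be a normal variety and let $h_1,\dots,h_r\in k(X)$ satisfy $\theta:=dh_1\wedge\dots\wedge dh_r\neq0$. Let $\pi\colon Z\to X$ be the normalisation in $k(X)(h_1^{1/p},\dots,h_r^{1/p})$. The Frobenius of $X$ factors through $\pi$, and
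\[ k(Z)^p=\{h\in k(X): dh\wedge\theta=0\}. \]
Pull-back identifies the $\Q$-divisors on $X$ with those on $Z$, preserving $\Q$-linear equivalence and the $\Q$-Cartier property.

In codimension one $\Omega_{Z/X}$ is locally free of rank $r$. Let $C$ be the divisor of the rational section $d(h_1^{1/p})\wedge\dots\wedge d(h_r^{1/p})$ of its determinant. Then $C$ is integral, and
\begin{equation}\label{e-cover}
pC=\pi^*\dv\theta,\qquad K_Z\sim\pi^*K_X-(p-1)C.
\end{equation}
The first formula is the chain rule in a local $p$-basis of $\MO_Z$ over $\MO_X$. The second is the canonical bundle formula of \cite{Eke87}.

\subsection{The divisor of a one-form on a pair}
Let $\eta\neq0$ be a rational one-form on a normal variety $V$, and let $E$ be a prime divisor over $V$ with uniformiser $x$. Let $v_E(\eta)$ be the largest $v$ such that $x^{-v}\eta$ lies in $\Omega^1(\log E)$ at the generic point of $E$. We call $E$ \emph{invariant} if this form has non-zero residue along $E$. Set $\iota_E=1$ if $E$ is invariant and $\iota_E=0$ otherwise, so that $\ord_E\eta=v_E(\eta)-\iota_E$.

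\begin{definition}
For a standard boundary $B$ with $B^+=\sum b_E^+E$, we set
\[ \dv_B\eta:=\sum_E(\ord_E\eta+\iota_Eb_E^+)\,E. \]
\end{definition}

The coefficient along a component $E$ of $\lfloor B\rfloor$ is $v_E(\eta)$. Multiplying $\eta$ by a function adds the divisor of that function. The construction commutes with push-forward by birational contractions.

\begin{lem}\label{l-frob}
Let $Z$ be a normal projective variety of dimension at least two and $A$ an ample $\Q$-Cartier Weil divisor with $H^1(Z,-A)\neq0$. After replacing $A$ by $p^eA$ for some $e\geq0$, there are an open cover $\{U_\alpha\}$ and sections $h_\alpha\in H^0(U_\alpha,-pA)$ such that $\eta=dh_\alpha$ is non-zero and independent of $\alpha$.

If $f\colon W\to Z$ is birational with $W$ normal, and $\Delta$ is a reduced divisor containing all exceptional divisors, then $\dv_\Delta\eta\geq pf^*A$.
\end{lem}

\begin{proof}
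By the Enriques--Severi--Zariski lemma, $H^1(Z,-nA)=0$ for $n\gg0$. So we may assume that a non-zero class $(\xi_{\alpha\beta})\in H^1(Z,-A)$ satisfies $\xi_{\alpha\beta}^p=h_\alpha-h_\beta$. If $dh_\alpha=0$, then the sections $h_\alpha^{1/p}$ trivialise the class. Hence $\eta\neq0$.

If a divisor $E$ has centre in $U_\alpha$, then $v_E(\eta)\geq\ord_Eh_\alpha\geq p\ord_EA$. If $E$ lies on $Z$, then $p\ord_EA\in p\Z$, and so even $\ord_E\eta\geq p\ord_EA$.
\end{proof}

\subsection{One-forms on terminal singularities}
We need a similar inequality for arbitrary forms on a terminal threefold. For logarithmic extension on klt threefolds when $p>41$, see \cite{KS25}. We follow instead Reid's observation that terminal Gorenstein threefold points are hypersurface singularities \cite{Rei87}. Since $p$ may divide the index, we replace the index one cover by a torus cover.

\begin{proposition}\label{p-ext}
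Let $X$ be a $\Q$-factorial terminal threefold, $\eta\neq 0$ a rational one-form and $M=\dv\eta$. Then $v_E(\eta)\geq\ord_EM$ for every prime divisor $E$ over $X$. Hence $\dv_\Delta\eta\geq f^*M$ for every dlt modification $f\colon(W,\Delta)\to(X,\Gamma)$.
\end{proposition}

\begin{proof}
The claim is clear over the smooth locus, and the singularities of $X$ are isolated. So let $X$ be affine with one singular point $x$. Let $f\colon W\to X$ be a log resolution whose exceptional divisors $E_i$ include $E$. Their log discrepancies $a_i$ are larger than one. Set
\begin{align*}
\widehat X&=\Spec_X\bigoplus_{a,b\in\Z}\MO_X(aK_X+bM)s^at^b,\\
\widehat W&=\Spec_W\bigoplus_{a,b\in\Z}\MO_W(\lfloor f^*(aK_X+bM)\rfloor)s^at^b.
\end{align*}
These are normal varieties, and the natural map $g\colon\widehat W\to\widehat X$ is proper and birational. Over $X\setminus\{x\}$, the variety $\widehat X$ is a $\mathbb G_m^2$-torsor. The reduced fibre over $x$ is one orbit $O$, of codimension three. If $\sigma$ is a three-form with divisor $K_X$, then $s^{-1}\sigma\wedge d\log s\wedge d\log t$ generates $\omega_{\widehat X}$. By Theorem \ref{t-known}(2), $\widehat X$ is Gorenstein.

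The projection $q\colon \widehat W\to W$ is locally pulled back from a toric morphism whose map of character lattices is split injective. Let $\widehat E$ be the reduced preimage of $\sum E_i$. Then $(\widehat W,\widehat E)$ is toroidal, hence lc, and $q^*\Omega^1_W(\log\sum E_i)$ is a subbundle of $\Omega^1_{\widehat W}(\log\widehat E)$. Computing the divisor of the generator above gives
\[ K_{\widehat W}+\widehat E=g^*K_{\widehat X}+\sum a_i\,q^*E_i. \]
The $q^*E_i$ are Cartier and $a_i>1$, so $\widehat X$ is terminal.

We claim that the three-dimensional local ring $(R,\mathfrak m)$ at the generic point of $O$ has embedding dimension at most four. It is Gorenstein and terminal, hence pseudo-rational, and its residue field is infinite. By the Brian\c con--Skoda theorem of \cite{LT81}, $\mathfrak m^3\subset J$ for a minimal reduction $J$ of $\mathfrak m$.

If the claim fails, the Gorenstein ring $R/J$ has Hilbert function $(1,e-2,1)$, where $e$ is the multiplicity. So $R$ has embedding dimension $e+\dim R-2$. By Sally's theorem \cite{Sal80}, the tangent cone of such a Gorenstein ring is Gorenstein. Its $a$-invariant is $2-3=-1$. Thus the exceptional Cartier divisor $P$ of the blow-up of $\mathfrak m$ has $\omega_P=\MO_P(-1)=\MO_P(P)$. The blow-up is therefore Gorenstein, with dualising sheaf trivial on $P$. On its normalisation, the sum of the canonical divisor and the conductor is numerically trivial over $R$. By the negativity lemma the exceptional divisors have discrepancy at most zero, a contradiction.

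By homogeneity $\widehat X$ is a local complete intersection. It is smooth in codimension two, so $\Omega^1_{\widehat X}$, having projective dimension at most one, is reflexive. The form $t^{-1}\eta$ is regular away from $O$. It is therefore a K\"ahler form on $\widehat X$, and its pull-back to $\widehat W$ is regular. In view of the subbundle above, this gives $v_E(\eta)\geq\ord_EM$.
\end{proof}

\section{One-forms on dlt pairs}\label{s-forms}

In Subsection \ref{ss-res} we show that $\dv_B\eta$ is compatible with adjunction. We then bound its positivity on surfaces (Subsection \ref{ss-surf}) and deduce a vanishing theorem for threefolds (Subsection \ref{ss-three}).

\subsection{Restriction to fibres and to the boundary}\label{ss-res}
On a smooth curve every point is invariant, so $\dv_B\eta\sim K+B^+$.

\begin{lem}\label{l-curve}
If $B$ is a standard boundary on a smooth projective curve, then $\deg(K+B^+)\leq\max\{0,\lambda\deg(K+B)\}$.
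\end{lem}

\begin{proof}
Assume $d:=\deg(K+B^+)>0$, and let $j$ be the number of points where $B^+\neq B$. Then $\deg(K+B)\geq d-j/p$, so it suffices to prove $d\geq j/6$. This is clear if $j=0$, if $j\geq3$, or if the genus is positive. On $\PP^1$, if $j=2$ then $d\geq\frac12$. If $j=1$ then $d\geq\frac16$, because a sum of standard coefficients which exceeds $1$ is at least $\frac12+\frac23$.
\end{proof}

\begin{lem}\label{l-fibre}
Let $V\to T$ be a contraction of normal varieties whose general fibre $\ell$ is a curve, and let $B$ be a standard boundary. If $K_V\cdot\ell<0$ and $(K_V+B)\cdot\ell\leq0$, then $\dv_B\eta\cdot\ell\leq0$ for every rational one-form $\eta\neq0$.
\end{lem}

\begin{proof}
The generic fibre is a regular conic, so it is smooth. The horizontal components of $B$ have degree at most $4<p$ over $T$, so they meet $\ell$ transversally. If $\eta$ has non-zero image in $\Omega_{V/T}$, then $\dv_B\eta\cdot\ell\leq(K_V+B^+)\cdot\ell\leq0$ by Lemma \ref{l-curve}.

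Otherwise $\eta=\sum g_i\,dt_i$, where the $t_i$ are coordinates on $T$. Then no horizontal component of $B$ is invariant. On the generic fibre we get $\dv_B\eta\leq\dv g_i$ for any $g_i\neq0$.
\end{proof}

\begin{proposition}\label{p-res}
Let $(V,B)$ be a $\Q$-factorial dlt pair of dimension two or three with $B$ standard. Let $S$ be a component of $\lfloor B\rfloor$, and write $(K_V+B)|_S=K_S+B_S$. Then $B_S$ is standard. For $M=\dv_B\eta$, one of the following is $\Q$-linearly equivalent to an effective divisor:
\begin{enumerate}
\item $-M|_S$;
\item $\dv_{B_S}\eta_S-M|_S$, for some rational one-form $\eta_S\neq0$ on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rescale $\eta$ so that $v_S(\eta)=0$. If $S$ is invariant, we show that the divisor of the residue is at least $M|_S$. Otherwise $\eta_S:=\eta|_S$ is defined and non-zero, and we show that $\dv_{B_S}\eta_S\geq M|_S$. We work near the generic point of a prime divisor $\Gamma$ of $S$.

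By the classification of dlt surface germs with non-zero reduced boundary \cite[\S3.3]{Kol13}, the local class group is cyclic, say of order $r$. It is generated by a prime divisor $T$ with
\[ T|_S=\tfrac1r\Gamma,\qquad (K_V+S+T)|_S=K_S+\Gamma. \]
The non-zero coefficients of $B$ are at least $\frac12$, so we can choose $T$ with $B=S+(1-\frac1n)T$. The coefficient of $\Gamma$ in $B_S$ is then $1-\frac1{rn}$.

Choose functions with $\dv g_1=S+jT$ and $\dv g_2=rT$. Then $g_2|_S$ is a uniformiser at $\Gamma$. If $\dim V=3$, choose also a regular function $t$ with $d(t|_\Gamma)\neq0$. If $\dim V=2$, omit $t$ below. The section $d\log g_1\wedge d\log g_2\wedge dt$ of $K_V+S+T$ has a residue along $S$ which generates $K_S+\Gamma$. So its divisor of zeros does not contain $\Gamma$. Thus $d\log g_1,d\log g_2,dt$ form a basis of $\Omega^1_V(\log(S+T))$ in codimension one. Write
\[ \eta=h_1\,d\log g_1+h_2\,d\log g_2+h_3\,dt. \]
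Then $M':=\dv_{S+T}\eta$ is the minimum of the divisors $\dv h_i$, and $M'\geq M$. Let $m'\geq m$ be the coefficients of $\Gamma$ in $M'|_S$ and $M|_S$. Note that $m'\in\frac1r\Z$ and $\ord_\Gamma(h_i|_S)\geq m'$. The residue of $\eta$ along $S$ is $h_1|_S$, so the invariant case is proved.

Now let $h_1|_S=0$. Then $\eta_S=(h_2\,d\log g_2+h_3\,dt)|_S$, and $v:=v_\Gamma(\eta_S)\geq m'$. The coefficient of $\Gamma$ in $\dv_{B_S}\eta_S$ is $v$, unless $\Gamma$ is invariant, $n<\infty$ and $p\nmid rn$. In that case it is $v-\frac1{rn}$, which is at least $m'$ if $v>m'$.

It remains to treat that case when $v=m'$. Invariance of $\Gamma$ gives $\ord_\Gamma(h_2|_S)=m'$, and so $\dv h_2=M'$ near $\Gamma$. Thus $h_1/h_2$ is regular and vanishes on $S$. The residue of $\eta/h_2$ along $T$ is $r+jh_1/h_2$, a unit at $\Gamma$. Hence $T$ is invariant and $M=M'-\frac1nT$. So $m=v-\frac1{rn}$, as required.
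\end{proof}

\subsection{Surfaces}\label{ss-surf}

\begin{proposition}\label{p-surf}
Let $(S,B)$ be a projective dlt surface pair with $B$ standard. Set $N=K_S+B$ and $M=\dv_B\eta$ for a rational one-form $\eta\neq 0$.
\begin{enumerate}
\item If $N$ is pseudoeffective and $\lfloor B\rfloor$ supports a big divisor, then $M-\lambda N$ is not big.
\item If $N\sim0$ and $B$ is reduced and non-zero, then $M$ is not big.
\end{enumerate}
\end{proposition}

\begin{proof}
When $N$ is nef, Proposition \ref{p-res} and Lemma \ref{l-curve} give
\begin{equation}\label{e-beta}
M\cdot\beta\leq\lambda N\cdot\beta\quad\text{for every component $\beta$ of $\lfloor B\rfloor$.}
\end{equation}

For (1) we may run an MMP and assume that $N$ is nef. Zariski decomposition gives an effective, nef and big divisor $P$ supported on $\lfloor B\rfloor$. By \eqref{e-beta}, $(M-\lambda N)\cdot P\leq0$. So $M-\lambda N$ is not big.

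For (2), suppose that $M$ is big. A $K_S$-MMP ends with a Mori fibre space $S'$. The image $(S',B')$ is lc with $K_{S'}+B'\sim0$, and $M'=\dv_{B'}\eta$ is big. By Lemma \ref{l-fibre} the base is a point, so $M'\cdot B'>0$. But on a dlt modification $h\colon(S'',B'')\to(S',B')$, which is crepant, \eqref{e-beta} gives $M'\cdot B'=\dv_{B''}\eta\cdot h^*B'\leq0$.
\end{proof}

For $p>19$ the next statement follows from the liftability results of \cite[\S3]{Kaw22}.

\begin{proposition}\label{p-k3}
Let $G$ be a projective surface with Du Val singularities and $K_G\sim0$. Then $H^1(G,-A)=0$ for every ample Weil divisor $A$.
\end{proposition}

\begin{proof}
Suppose not. Let $g\colon\widetilde G\to G$ be the minimal resolution, and let $E$ be the support of the fractional part of $g^*A$. By the Leray spectral sequence, $H^1(\widetilde G,-\lceil g^*A\rceil)\neq0$. This group would vanish if $(\widetilde G,E)$ lifted to $W_2(k)$, by Hara's vanishing theorem for nef and big $\Q$-divisors \cite[Theorem 2.11]{Kaw22}. So the pair does not lift. In particular $\widetilde G$ is not abelian, hence it is a K3 surface. Moreover the obstruction space $H^2(T_{\widetilde G}(-\log E))$ is non-zero, and so is its dual $H^0(\Omega^1_{\widetilde G}(\log E))$.

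A K3 surface has no regular one-forms \cite{RS76}. Taking residues, we obtain a non-trivial relation $\sum\rho_jc_1(E_j)=0$ in $H^1(\Omega^1_{\widetilde G})$. Here the $E_j$ are the $g$-exceptional curves, $\rho_j\in k$, and $\rho_j=0$ if $E_j\not\subset E$. Thus
\begin{equation}\label{e-rel}
\sum\rho_j(E_j\cdot D)=0\ \text{ in $k$, for every divisor $D$ on $\widetilde G$.}
\end{equation}
There are at most $21$ exceptional curves. Let $x$ be a singular point over which some $\rho_j$ is non-zero. By \eqref{e-rel} its intersection matrix is singular modulo $p$. So $x$ has type $A_{r-1}$ with $r\in\{p,2p\}$, and along its chain $E_1,\dots,E_{r-1}$ we have $\rho_j=j\rho_1$ with $\rho_1\neq0$.

Put $b=\sum_{j<r} j\,(E_j\cdot g_*^{-1}A)$. The coefficient of $E_j$ in $g^*A$ is $-jb/r$ modulo $\Z$. As $\rho_{r/p}\neq0$, the curve $E_{r/p}$ lies in $E$, and so $p\nmid b$. Hence $x$ contributes $\rho_1b\neq0$ to \eqref{e-rel} for $D=g_*^{-1}A$. There must therefore be a second such point. It follows that $p=11$ and that the singularities of $G$ are $2A_{10}$ or $2A_{10}+A_1$.

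In the Riemann--Roch formula \cite[\S9]{Rei87}, a point $A_{r-1}$ where $A$ has local class $b\in\{0,\dots,r-1\}$ contributes $-b(r-b)/2r$. This is a computation on $\widetilde G$, valid in any characteristic. Thus
\[ \chi(G,A)\geq2+\tfrac12A^2-2\cdot\tfrac{30}{22}-\tfrac14>-1. \]
By duality $h^1(G,A)>0$ and $h^2(G,A)=0$. So we may assume that $A$ is effective.

Let $h\colon(S,B)\to(G,A_{\mathrm{red}})$ be a dlt modification. Taking $K_G=0$, we have $0\leq K_S+B\leq h^*A$. Lemma \ref{l-frob} gives a form with $\dv_B\eta\geq ph^*A$. Since $\lambda<p$, this contradicts Proposition \ref{p-surf}(1).
\end{proof}

\subsection{Threefolds}\label{ss-three}

\begin{proposition}\label{p-van}
Let $Z$ be a normal $\Q$-factorial projective threefold with $\rho(Z)=1$, let $\Gamma\neq0$ be a reduced divisor, and let $f\colon(W,\Delta)\to(Z,\Gamma)$ be a dlt modification. Suppose that $K_W+\Delta$ is not pseudoeffective, as is the case when $-(K_Z+\Gamma)$ is ample. Then $H^1(Z,-A)=0$ for every ample Weil divisor $A$.
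\end{proposition}

\begin{proof}
Suppose not, and take $A$ and $\eta=dh_\alpha$ as in Lemma \ref{l-frob}. A $(K_W+\Delta)$-MMP ends with a Mori fibre space $(V,B)\to T$. Let $A_V$ be the push-forward of $f^*A$. The divisor $M=\dv_B\eta\geq pA_V$ is big, hence ample over $T$. As $B$ supports a big divisor, it has a component $S$ which dominates $T$.

The case $\dim T=2$ contradicts Lemma \ref{l-fibre}. If $\dim T=1$, then $K_S+B_S$ is negative and $M|_S$ is positive on the fibres of $S\to T$. This contradicts Proposition \ref{p-res} and Lemma \ref{l-fibre}, applied to the Stein factorisation. So $\rho(V)=1$, and $A_V$ and $-(K_V+S)$ are ample.

Let $\mathcal B$ be the sheaf of exact forms defined by
\[ 0\to\MO_V(\lfloor-A_V\rfloor)\to F_*\MO_V(\lfloor-pA_V\rfloor)\xrightarrow{\ d\ }\mathcal B\to0. \]
The pair $(V,(1-\frac1p)B)$ is klt with standard coefficients, so it is strongly $F$-regular in codimension two \cite[\S5]{ST20}. In particular $\MO_V\to F_*\MO_V((p-1)B)$ splits at every point of codimension at most two. The fractional part of $A_V$ is supported on $B$, so the sequence above splits at these points too. At closed points $\mathcal B$ has depth at least two, by Theorem \ref{t-known}(2). Hence $\mathcal B$ is reflexive.

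Every prime divisor of $V$ has its centre in some $U_\alpha$. So $\eta$ is a section of $\mathcal B$ in codimension one, and thus everywhere. As $H^0(V,\lfloor-pA_V\rfloor)=0$, we get $H^1(V,\lfloor-A_V\rfloor)\neq0$.

However, $H^1(V,D)=0$ for every anti-ample Weil divisor $D$, by an argument of Hacon and Witaszek (see also \cite[Theorem 3.7]{Jia26}). Indeed $(V,S)$ is plt, and \cite[Corollary 3.7]{HW19} gives an exact sequence
\[ 0\to\MO_V(D-S)\to\MO_V(D)\to\MO_S(D_S)\to0, \]
with $D_S\sim_\Q D|_S-\delta$ and $0\leq\delta\leq\Diff_S(0)$. By duality and Theorem \ref{t-known}(1), $H^1(S,D_S)=0$. Iterating, $H^1(V,D)$ is a quotient of $H^1(V,D-nS)$, which vanishes for $n\gg0$.
\end{proof}

We close the section with two lemmas on boundary divisors.

\begin{lem}\label{l-select}
Let $D_1\sim_\Q D_2$ be distinct effective big $\Q$-divisors on a $\Q$-factorial projective variety. Then there are a rational number $a\in[0,1)$ and a component $S$ of $D_1$ such that $D_1|_S$ is big, and $D_2-aD_1$ is effective and does not contain $S$.
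\end{lem}

\begin{proof}
Write $D_1\sim_\Q A+E$ with $A$ ample and $E\geq0$. Let $a_\epsilon$ be the largest number for which $R_\epsilon=(1-\epsilon)D_2+\epsilon E-a_\epsilon D_1$ is effective. Then $a:=a_0<1$. Take a small rational $\epsilon>0$, so that $a_\epsilon<1$. Some component $S$ of $D_1$ does not occur in $R_\epsilon$. As $\epsilon$ is small, $S$ does not occur in $R_0$ either. Finally $(1-a_\epsilon)D_1|_S\sim_\Q(\epsilon A+R_\epsilon)|_S$ is big.
\end{proof}

\begin{lem}\label{l-units}
Let $Z$ be a normal $\Q$-factorial projective threefold, $\Gamma$ a reduced divisor, and $z_1,z_2$ algebraically independent units on $Z\setminus\Gamma$. Let $\ell$ be the regular projective curve over $k(z_1,z_2)$ with function field $k(Z)$, and let $E\subset\ell$ be the reduced preimage of $\Gamma$. Then
\[ K_\ell+E\leq(K_Z+\Gamma)|_\ell, \]
where both canonical divisors are defined by the same rational three-form.
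\end{lem}

\begin{proof}
The curve $\ell$ is the generic fibre of a normal birational model of $Z$. Its closed points are the divisors $e$ over $Z$ on which $z_1,z_2$ are units with algebraically independent residues. If the centre of $e$ is not in $\Gamma$, then it dominates $\mathbb G_m^2$. So it is a divisor of $Z$, and both sides agree at $e$.

Otherwise we must show that the log discrepancy of $e$ for $(Z,\Gamma)$ is at most zero. It suffices to show that $e$ is an lc place of a dlt modification $(W,\Delta)$. Let the centre $\zeta$ of $e$ on $W$ lie on exactly $j\geq1$ components $\Delta_i$ of $\Delta$. Consider the map $\Z^2\to\Z^j$ sending $(a,b)$ to the orders of $z_1^az_2^b$ along the $\Delta_i$. Its image is orthogonal to $w=(\ord_e\Delta_i)_i$, so its kernel has rank at least $3-j$. A basis of the kernel gives units at $\zeta$ with algebraically independent residues. Hence $\dim\zeta\geq3-j$, and $\zeta$ is a stratum of $\Delta$. The pair is snc at its generic point.

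The toroidal blow-up with weights proportional to $w$ extracts an lc place $e'$. The centre of $e$ lies in the open stratum of $e'$, where $z_1$ and $z_2$ are units. So this centre has dimension two, and $e=e'$.
\end{proof}

\section{Torsion divisors on terminal Fano threefolds}\label{s-fano}

This section is devoted to the following case of Theorem \ref{t-intro2}.

\begin{thm}\label{t-fano}
A $\Q$-factorial terminal Fano threefold $X$ with $\rho(X)=1$ has no line bundle of order $p$.
\end{thm}

Throughout the section we assume that $L$ is a Cartier divisor of order $p$ on such an $X$. Subsection \ref{ss-small} shows that $X$ and its purely inseparable covers have few divisors of small degree. In Subsection \ref{ss-anti} we construct an anticanonical divisor, and in Subsection \ref{ss-end} we reach a contradiction.

Define the degree of a $\Q$-divisor $D$ by $D\equiv-(\deg D)K_X$. On a purely inseparable cover $\pi\colon Z\to X$ we use $\pi^*K_X$ in place of $K_X$. Divisors of the same degree are $\Q$-linearly equivalent by Theorem \ref{t-known}(4).

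\subsection{Divisors of small degree}\label{ss-small}

\begin{lem}\label{l-h1}
We have $H^1(X,K_X+iL)\neq0$ for $0<i<p$.
\end{lem}

\begin{proof}
The abelian variety $\Pic^0(X)_{\mathrm{red}}$ has no torsion of order prime to $p$, so it is trivial. Deformation theory gives $0=\dim\Pic^0(X)\geq h^1(\MO_X)-h^2(\MO_X)$. As $h^3(\MO_X)=0$, we obtain $\chi(X,-iL)=\chi(\MO_X)\geq1$. But $h^0(X,-iL)=h^3(X,-iL)=0$. So $H^2(X,-iL)\neq0$, and Serre duality applies because $X$ is Cohen--Macaulay.
\end{proof}

By Proposition \ref{p-van}, it follows that:
\begin{equation}\label{e-pseff}
\parbox{0.8\textwidth}{$K_W+\Delta$ is pseudoeffective for every dlt modification $(W,\Delta)$ of a pair $(X,\Gamma)$ with $\Gamma\neq0$.}
\end{equation}

\begin{proposition}\label{p-two}
For every rational one-form $\eta\neq0$ and all prime divisors $G_1\neq G_2$ on $X$,
\[ \deg G_1+\deg G_2-1\geq\frac{p-6}{p}\deg\dv\eta. \]
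\end{proposition}

\begin{proof}
Otherwise $A=\dv\eta-\lambda(K_X+G_1+G_2)$ is ample. Let $f\colon(W,\Delta)\to(X,G_1+G_2)$ be a dlt modification. By Proposition \ref{p-ext},
\[ \dv_\Delta\eta-\lambda(K_W+\Delta)=f^*A+E \]
with $E\geq0$ supported on $\Delta$. Write $A\sim_\Q a_iG_i$ for $i=1,2$.

By \eqref{e-pseff}, an MMP leads to a dlt pair $(V,B)$ with $N=K_V+B$ nef. Set $M=\dv_B\eta$, and let $D_i$ be the push-forward of $a_if^*G_i+E$. The $D_i$ are effective, big and supported on $B$, and $D_i\sim_\Q M-\lambda N$. They are distinct, since their difference is a non-zero multiple of the divisor of a non-constant function.

Take $S$ and $a$ as in Lemma \ref{l-select}. Then $(M-\lambda N)|_S$ is big, and $\lfloor B_S\rfloor$ supports the big divisor $(D_2-aD_1)|_S$. As $N$ is nef, $M|_S$ is also big. So we are in case (2) of Proposition \ref{p-res}, and $\dv_{B_S}\eta_S-\lambda(K_S+B_S)$ is big. This contradicts Proposition \ref{p-surf}(1).
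\end{proof}

In the next two statements, $\pi\colon Z\to X$ and $C$ are as in Subsection \ref{ss-covers}, and we assume that $c:=\deg C>0$. The congruence in the following proof is a form of Tate's genus change formula.

\begin{lem}\label{l-net}
If $\Gamma$ is a reduced divisor on $Z$ and $Z\setminus\Gamma$ has two algebraically independent units, then $\deg\Gamma>\frac{p-2}{2}c\geq\frac92c$.
\end{lem}

\begin{proof}
Suppose that $\delta:=\deg\Gamma\leq\frac{p-2}2c$. Let $z_1,z_2$ be the units, and take $\ell$ and $E$ as in Lemma \ref{l-units}. We compute degrees on $\ell$ over the field $H^0(\ell,\MO_\ell)$. Put $x=-\pi^*K_X\cdot\ell>0$. As $\Gamma$ is ample, $E\neq0$. By Lemma \ref{l-units} and \eqref{e-cover},
\[ -1\leq\deg K_\ell+\deg E\leq-\bigl(1+(p-1)c-\delta\bigr)x\leq-\bigl(1+\tfrac p2c\bigr)x. \]
Hence $\deg K_\ell=-2$, $x<1$ and $pcx<2$. In particular $p\delta x<p-2$.

Let $\ell_X$ be the curve attached in the same way to the units $z_1^p,z_2^p$ on $X\setminus\pi(\Gamma)$. Let $\kappa$ be the degree of the pull-back of $K_{\ell_X}$ to $\ell$. Formula \eqref{e-cover}, applied to birational models, gives $\kappa\equiv-2\pmod{p-1}$. Since $X$ is terminal, $\kappa\geq-x>-1$. Thus $\kappa\geq p-3$.

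On the other hand, the reduced divisor $\pi(\Gamma)$ has degree at most $p\delta$. So Lemma \ref{l-units} on $X$ gives $\kappa+1\leq(p\delta-1)x<p-2$, a contradiction.
\end{proof}

\begin{cor}\label{c-pencil}
Let $u\in k(Z)\setminus k$ have polar divisor of minimal degree, and suppose that this degree is less than $c$. Call a divisor \emph{vertical} if it is supported on fibres of $u\colon Z\dashrightarrow\PP^1$. Then:
\begin{enumerate}
\item $k(u)$ is algebraically closed in $k(Z)$, and the fibres of $u$ have irreducible support;
\item every function with vertical divisor lies in $k(u)$;
\item every prime divisor of degree at most $\frac52c$ is vertical.
\end{enumerate}
\end{cor}

\begin{proof}
The algebraic closure of $k(u)$ in $k(Z)$ is the function field of a smooth projective curve, and $X$ dominates a Frobenius twist of it. Two fibres on $X$ are ample, so they meet along a curve. The map is therefore undefined at some smooth point of $X$, which forces the target to be rational. By minimality, $k(u)$ is algebraically closed in $k(Z)$.

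For any prime divisors $\Gamma\neq\Gamma'$ there is a function whose divisor is $a\Gamma-b\Gamma'$ with $a,b>0$. If $\Gamma$ and $\Gamma'$ lie in one fibre, this function is not in $k(u)$. The complement of two fibres then has two independent units, against Lemma \ref{l-net}. This proves (1).

By (1), a function with vertical divisor has a power in $k(u)$, and so it lies in $k(u)$. For (3), apply Lemma \ref{l-net} to the union of a non-vertical prime divisor and two fibres.
\end{proof}

\subsection{Construction of an anticanonical divisor}\label{ss-anti}
Write $pL=\dv\varphi$ and set $\omega=d\varphi/\varphi$. Since $L\not\sim0$, we have $\omega\neq0$. Locally $\varphi$ is a unit times a $p$-th power, so $\dv\omega\geq0$. Let $\nu\colon Y\to X$ be the normalisation in $k(X)(t)$, where $t^p=\varphi$. Then $\dv t=\nu^*L$, and there is an inclusion
\begin{equation}\label{e-incl}
\bigoplus_{i=0}^{p-1}t^i\,\MO_X(K_X+iL)\subset\nu_*\MO_Y(\nu^*K_X).
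\end{equation}

\begin{proposition}\label{p-zero}
We have $\dv\omega\neq0$.
\end{proposition}

\begin{proof}
Suppose that $\dv\omega=0$. Then $\Spec_X\bigoplus t^i\MO_X(iL)$ is regular in codimension one, so it is normal and equals $Y$. Thus \eqref{e-incl} is an equality, also with $K_X$ replaced by any multiple. By Lemma \ref{l-h1}, $U:=H^1(Y,\nu^*K_X)$ has dimension at least $p-1$.

\emph{Step 1: a cover of degree $p^2$.}
For $0\neq\xi\in U$, let $e\geq1$ be minimal with $F^e\xi=0$. The cocycle $\xi_{\alpha\beta}^{p^e}$ lies in the direct summand $\MO_X(p^eK_X)$. So it equals $h_\alpha-h_\beta$ for unique local sections $h_\alpha$ of this sheaf. As $h_\alpha-h_\beta\in k(Y)^p$, the form $\theta_\xi=\omega\wedge dh_\alpha$ does not depend on $\alpha$. It is non-zero, for otherwise $h_\alpha\in k(Y)^p$ and $F^{e-1}\xi=0$. Moreover
\begin{equation}\label{e-theta}
\dv\theta_\xi+p^eK_X\geq0.
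\end{equation}

In codimension one, $\omega\wedge\Omega^1_X\simeq\Omega^1_X/\MO_X\omega$ is a subbundle of $\Omega^2_X$ of rank two with determinant $K_X$. It cannot contain two independent ample subsheaves of rank one. So all the $\theta_\xi$ are proportional over $k(X)$. Fix one of them, $\theta=\omega\wedge dh$. Let $\pi\colon Z\to X$ be the cover obtained from $\varphi^{1/p}$ and $h^{1/p}$, so that $c=\frac1p\deg\dv\theta>0$.

For every $\xi$, the functions $h_\alpha$ lie in $k(Z)^p$. Hence the forms $dh_\alpha$ lie in
\[ \Lambda:=k(Z)^p\,\omega+k(Z)^p\,dh. \]
By \eqref{e-cover} we have:
\begin{itemize}
\item[$(*)$] if $\eta,\eta'\in\Lambda$ are independent and $\dv(\eta\wedge\eta')+jpK_X$ is effective for an integer $j\geq1$, then the pull-back of this divisor to $Z$ is $p$ times an effective integral divisor of degree less than $c$.
\end{itemize}

\emph{Step 2: many one-forms.}
Suppose that the divisor in \eqref{e-theta} is zero for every $\xi$. By degrees, $e$ is then independent of $\xi$. So $\xi\mapsto\theta_\xi$ is a semilinear injection of $U$ into $k\theta$, which is absurd. Hence $(*)$ gives a prime divisor $\Gamma$ on $Z$ of degree less than $c$.

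Then $-(K_Z+\Gamma)$ is ample, and Proposition \ref{p-van} gives $H^1(Z,\pi^*(K_X+iL))=0$. Since $F$ factors through $\pi$, it kills $H^1(X,K_X+iL)$. For $\xi$ in this group, write $\xi^p_{\alpha\beta}=g_\alpha-g_\beta$ with $g_\alpha$ a section of $\MO_X(pK_X+piL)$. Set $\eta_\xi=\varphi^i\,dg_\alpha$. Then $\omega\wedge\eta_\xi=\theta_{t^i\xi}$ and $\eta_\xi\in\Lambda$.

These forms span a $k$-vector space $U'\subset\Lambda$ of dimension at least $p-1\geq10$. The map $\eta\mapsto\omega\wedge\eta$ is injective on $U'$, and
\begin{equation}\label{e-eta}
\dv\eta+pK_X\geq0\quad\text{for all }0\neq\eta\in U'.
\end{equation}

\emph{Step 3: the forms come from a curve.}
For $\eta,\eta'\in U'$, consider the effective divisors
\begin{equation}\label{e-minors}
\dv(\omega\wedge\eta)+pK_X,\qquad\dv(\eta\wedge\eta')+2pK_X,
\end{equation}
whenever the forms are non-zero. If $\eta,\eta'$ are independent over $k$, the $p$-th root of $(\omega\wedge\eta)/(\omega\wedge\eta')$ is a non-constant function on $Z$. Its polar divisor has degree less than $c$ by $(*)$. Let $u$ be as in Corollary \ref{c-pencil}, and write $k(u)\cap k(X)=k(\tau)$. Let $d$ be the degree of the fibres of $\tau$ on $X$.

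By $(*)$ and Corollary \ref{c-pencil}, the divisors \eqref{e-minors} are vertical. So the ratio of two forms $\omega\wedge\eta$ lies in $k(\tau)$, and so does the ratio of two forms $\eta\wedge\eta'$. By Cramer's rule, the dimension $r$ of $k(\tau)U'$ over $k(\tau)$ equals that of $k(X)U'$ over $k(X)$. In particular $r\leq2$.

The space $U'$ generates a vector bundle $\mathcal E\subset k(\tau)U'$ on $\PP^1$, of rank $r$ and with $h^0(\mathcal E)\geq10$. It has a summand $\MO(n)$, where $n\geq9$ if $r=1$ and $n\geq4$ if $r=2$. All global sections of $\mathcal E$ satisfy \eqref{e-eta}, because $\tau$ is a morphism in codimension one. Applying this to a basis $\eta_0,\tau\eta_0,\dots,\tau^n\eta_0$ of sections of the summand gives
\[ \deg\dv\eta_0\geq p+nd. \]

If $\tau$ has a multiple fibre, then $X$ has two prime divisors of total degree at most $\frac32d$. Proposition \ref{p-two} gives $\frac32d>\frac5{11}\cdot4d$, which is false.

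So all fibres are prime divisors, and vertical Weil divisors on $X$ have degree in $d\Z$. If $r=2$, the degrees of the two kinds of divisors in \eqref{e-minors} differ by $p$, whence $p\geq d$. For both values of $r$ we obtain $\deg\dv\eta_0\geq5d$. Proposition \ref{p-two} now gives $2d>\frac5{11}\cdot5d$, which is again false.
\end{proof}

\begin{proposition}\label{p-anti}
There are a prime divisor $G$ and an integer $j\geq1$ with $-K_X\sim jG$.
\end{proposition}

\begin{proof}
By Proposition \ref{p-zero} and \eqref{e-cover}, $C=\frac1p\nu^*\dv\omega$ is a non-zero effective integral divisor, and $K_Y\sim\nu^*K_X-(p-1)C$. Put $c=\deg C$. Proposition \ref{p-two}, applied to $\omega$, shows that
\begin{equation}\label{e-one}
\text{$X$ has at most one prime divisor of degree at most $c$.}
\end{equation}
The derivation $\partial=t\,\partial/\partial t$ of $k(Y)$ over $k(X)$ acts on $t^ik(X)$ as multiplication by $i$. Since $C$ is the divisor of $dt/t$ in $\Omega_{Y/X}$, it maps $\MO_Y$ into $\MO_Y(C)$.

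\emph{Step 1: $h^0(Y,\nu^*K_X+C)\leq1$.}
Otherwise $Y$ carries a function $u$ as in Corollary \ref{c-pencil}, with fibres of degree $d<c$. The divisor $C$ is vertical and has larger degree than a fibre. So it is not a prime divisor, and it has a component $\Gamma_0$ of degree at most $c/2$. Apply Lemma \ref{l-net} to the union of $\Gamma_0$, another fibre and a non-vertical prime divisor. We find that non-vertical prime divisors have degree greater than $3c$. The polar divisor of $\partial u$ has degree at most $c+2d<3c$. Hence $\partial u$ is zero or has vertical divisor, and so $\partial u\in k(u)$.

If $\partial u=0$, then $u\in k(X)$, and its fibres on $X$ contradict \eqref{e-one}. Otherwise $\partial$ is a non-zero derivation of $k(u)$ with $\partial^p=\partial$. So $\partial t'=t'$ for some $t'\in k(u)^*$. Then $t'/t\in k(X)$, and the divisor of $\varphi'=t'^p$ on $X$ is divisible by $p$.

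On the other hand $\varphi'$ lies in $k(u^p)$ and is not a $p$-th power there. So its order is prime to $p$ at two or more points of $\PP^1$. The fibres of $u^p\colon X\dashrightarrow\PP^1$ over these points must be divisible by $p$. They have degree $pd$, so their supports have degree less than $c$. This contradicts \eqref{e-one}.

\emph{Step 2: the section comes from $X$.}
Proposition \ref{p-van}, applied to $(Y,C_{\mathrm{red}})$, gives $H^1(Y,\nu^*K_X)=0$. For $0<i<p$, take a non-zero class $\xi\in H^1(X,K_X+iL)$. By \eqref{e-incl} we can write $t^i\xi_{\alpha\beta}=w_\alpha-w_\beta$ with local sections $w_\alpha$ of $\MO_Y(\nu^*K_X)$. The functions $(\partial-i)w_\alpha$ glue to a section
\[ s_i\in H^0(Y,\nu^*K_X+C)\subset k(Y)=\bigoplus_{n=0}^{p-1} t^nk(X). \]
It is non-zero, since otherwise $w_\alpha\in t^ik(X)$ and $\xi=0$. Its component in $t^ik(X)$ vanishes. By Step 1 the sections $s_1,\dots,s_{p-1}$ are proportional over $k$. Therefore $s_1\in k(X)$.

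Write $K_X+\dv s_1=D_2-D_1$, where $D_1$ and $D_2$ are effective without common components. Then $\nu^*D_1\leq C$, so $\deg D_2<\deg D_1\leq c$. By \eqref{e-one}, $D_2=0$ and $D_1$ is a multiple of a prime divisor.
\end{proof}

\subsection{End of the proof}\label{ss-end}

\begin{proof}[Proof of Theorem \ref{t-fano}]
Let $-K_X\sim jG$ be as in Proposition \ref{p-anti}, and let $f\colon(W,\Delta)\to(X,G)$ be a dlt modification. By \eqref{e-pseff}, the divisor $K_W+\Delta\leq f^*(K_X+G)$ is pseudoeffective. So $j=1$ and $K_W+\Delta=f^*(K_X+G)\sim0$. As $X$ is terminal, all exceptional divisors lie over $G$. Hence $\Delta=f^{-1}(G)$ is connected.

By Propositions \ref{p-ext} and \ref{p-zero}, $\dv_\Delta\omega$ is $\Q$-linearly equivalent to an effective big divisor supported on $\Delta$. By Lemma \ref{l-select}, its restriction to some component $S$ of $\Delta$ is big. We have $K_S+B_S\sim0$, so $B_S$ is reduced. Propositions \ref{p-res} and \ref{p-surf}(2) give $B_S=0$. Thus $S$ meets no other component, and $\Delta=S$. So $f$ is small, and it is an isomorphism because $X$ is $\Q$-factorial. We conclude that $G$ is a klt surface with $K_G\sim0$. It therefore has Du Val singularities.

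By Lemma \ref{l-h1}, there is a largest $n\geq1$ with $H^1(X,L-nG)\neq0$. By Theorem \ref{t-known}(2), the cokernel of $\MO_X(L-(n+1)G)\to\MO_X(L-nG)$ is a reflexive sheaf of rank one on $G$. As $X$ has isolated singularities, it is $\MO_G(-A)$ for a Weil divisor $A\equiv nG|_G$. By the choice of $n$, the group $H^1(X,L-nG)$ injects into $H^1(G,-A)$. This contradicts Proposition \ref{p-k3}.
\end{proof}

\section{The base point free theorem in characteristic at least eleven}\label{s-bpf}

We now deduce the theorems of the introduction. Apart from Theorem \ref{t-fano}, the only outcome of the MMP which needs an argument is a conic bundle.

\subsection{Conic bundles}
The boundary may be inseparable over the base, so we do not use a canonical bundle formula. We apply bend and break on a component of the boundary instead.

\begin{proposition}\label{p-conic}
Let $V$ be a $\Q$-factorial terminal threefold of Fano type, and let $g\colon V\to S$ be a $K_V$-Mori fibre space with $\dim S\geq1$. Then $V$ has no line bundle of order $p$.
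\end{proposition}

\begin{proof}
Suppose that it has one. By Theorem \ref{t-known}(3), it descends to $S$. Let $\widetilde S\to S$ be the minimal resolution, and choose a resolution of $V$ which maps to $\widetilde S$. By Theorem \ref{t-known}(3) and (4), the numerically trivial line bundles on $\widetilde S$ form a non-trivial $p$-primary group. This is impossible for a curve.

So $\widetilde S$ is a surface with trivial Albanese variety which is not rational, K3 or Enriques. By the classification of surfaces, $\kappa(\widetilde S)\geq1$. Let $P$ be the pull-back to $\widetilde S$ of the canonical divisor of its minimal model. It is nef and Cartier, and $K_{\widetilde S}-P$ is effective. There are no quasi-elliptic fibrations for $p>3$, so only finitely many rational curves are $P$-trivial.

Choose $\Delta$ with $(V,\Delta)$ klt and $-(K_V+\Delta)$ ample. Let $H\subset S$ be a general very ample curve and $V_H=g^{-1}(H)$. Then $K_S\cdot H\geq0$. Outside finitely many points of $S$, the map $g$ is a generically smooth conic bundle. So $-K_{V/S}^2\cdot V_H$ is the degree of the discriminant on $H$, and it is non-negative. In particular
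\[ -K_{V/S}=-(K_V+\Delta)+\Delta+g^*K_S \]
is not ample on $V_H$. Hence $\Gamma\cdot\gamma<0$ for a component $\Gamma$ of $\Delta$ and a curve $\gamma\subset\Gamma\cap V_H$. Effective divisors are $g$-nef, so $\gamma$ dominates $H$. As $H$ is general, $\Gamma$ dominates $S$ and $\gamma$ lies in no other component of $\Delta$.

Let $q$ be the inseparable degree of $\Gamma\to S$, and put $n=-\Gamma\cdot\gamma/q>0$. Let $\gamma'$ be the normalisation of $\gamma$, and let $\Sigma$ be the normalisation of $V_H\times_H\gamma'$, with tautological section $\sigma$. On $\Sigma$, the pull-back of $K_{V/S}$ is $K_{\Sigma/\gamma'}$ plus an effective vertical divisor. The pull-back of $\Gamma$ contains $\sigma$ with multiplicity $q$. Adjunction gives $(K_{\Sigma/\gamma'}+\sigma)\cdot\sigma\geq0$, and so $K_{V/S}\cdot\gamma\geq n$.

Let $\delta<1$ be the coefficient of $\Gamma$ in $\Delta$. Intersecting with a fibre gives $\delta q<2$, and $(K_V+\Delta)\cdot\gamma<0$ gives $K_V\cdot\gamma<\delta qn$. Therefore
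\[ 0\leq P\cdot\gamma\leq g^*K_S\cdot\gamma<(\delta q-1)n<n. \]
In particular $q>1$, so $q\geq p$.

Let $T$ be a smooth surface mapping to $\widetilde S$, obtained from the normalisation of $\Gamma$ by modifications over finitely many points. As $H$ is general, $\gamma$ avoids these points and lifts birationally to $T$. By adjunction,
\[ -K_T\cdot\gamma\geq-(K_V+\Gamma)\cdot\gamma>(q-2)n\geq(p-2)n. \]
By the Miyaoka--Mori theorem \cite[Theorem II.5.8]{Kol96}, through each point of $\gamma$ there is a rational curve $R\subset T$ with
\[ P\cdot R\leq4\,\frac{P\cdot\gamma}{-K_T\cdot\gamma}<\frac4{p-2}<1. \]
So $P\cdot R=0$. The images of these curves give infinitely many $P$-trivial rational curves on $\widetilde S$, a contradiction.
\end{proof}

\subsection{General case}\label{ss-general}
In this subsection $k$ is any perfect field of characteristic $p\geq11$.

\begin{thm}\label{t-torsion}
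Let $(X,\Delta)$ be a projective klt threefold log pair over $k$ with $-(K_X+\Delta)$ nef and big. If $L\equiv0$ is a Cartier divisor, then $L\sim0$.
\end{thm}

\begin{proof}
Replacing $k$ by $H^0(X,\MO_X)$ and extending scalars, we may assume that $k$ is algebraically closed. Suppose that $L\not\sim0$. By Theorem \ref{t-known}(4), we may replace $L$ by a multiple of order exactly $p$.

Let $f\colon X'\to X$ be a minimal model over $X$ of a resolution. Then $X'$ is terminal and $\Q$-factorial. By the negativity lemma, $f^*(K_X+\Delta)=K_{X'}+\Delta'$ with $\Delta'\geq0$. So $X'$ is of Fano type.

A $K_{X'}$-MMP ends with a terminal $\Q$-factorial Mori fibre space $V\to S$, and $V$ is again of Fano type. By Theorem \ref{t-known}(3), the line bundle descends along each extremal contraction. In the case of a flip we then pull it back to the flipped variety. Its order does not change, because pull-back by a contraction is injective on Picard groups. Thus $V$ has a line bundle of order $p$. This contradicts Theorem \ref{t-fano} if $\dim S=0$, and Proposition \ref{p-conic} otherwise.
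\end{proof}

\begin{thm}\label{t-bpf}
Let $(X,\Delta)$ be a klt threefold log pair and $\pi\colon X\to Z$ a contraction of normal quasi-projective varieties over $k$. Let $L$ be a $\pi$-nef Cartier divisor such that $nL-(K_X+\Delta)$ is $\pi$-nef and $\pi$-big for some $n>0$. Then $mL$ is $\pi$-free for all sufficiently large integers $m$.
\end{thm}

\begin{proof}
By \cite[Theorem 2.9]{GNT19}, $L$ is $\pi$-semi-ample. Let $f\colon X\to Y$ be the associated contraction over $Z$. Then $L\equiv_f0$, and $-(K_X+\Delta)$ is $f$-nef and $f$-big. If $\dim Y=0$, then $L\sim0$ by Theorem \ref{t-torsion}. Otherwise we argue as in \cite{Ber21}. Theorem \ref{t-known}(3), which holds over perfect fields, gives $L\sim f^*A$ for a Cartier divisor $A$ which is ample over $Z$. All large multiples of $A$ are free over $Z$.
\end{proof}

\end{document}
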